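\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{~$\Box$\medbreak}
\newenvironment{proof}{\noindent{\bf Proof: }}{\qed}
\def\dg{^\circ}

\begin{document}

\title{Quadrilateral Meshing by Triangle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bern and Eppstein used circle packing to show that an $n$-vertex polygonal
domain, possibly with holes, can be meshed in $O(n\log n)$ time by $O(n)$
quadrilaterals with no angle above $120\dg$. We give a simpler proof. One
plane sweep packs the domain with equilateral triangles, leaving gaps of
bounded complexity. The triangles can absorb any vertices placed on their
sides, so the gaps can be meshed independently, all by the same method.
\end{abstract}

\section{Introduction}

We consider the problem of dividing a polygonal domain into few
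quadrilaterals while avoiding large angles. Bern and
Eppstein~\cite{BE00} constructed several kinds of linear-size quadrilateral
mesh. Their work culminates in the theorem that maximum angle $120\dg$ can be
achieved in $O(n\log n)$ time~\cite[Theorem~6]{BE00}, and they showed that no
smaller angle suffices for all domains. We reprove this theorem, with the
same bounds on angle, size, and time, and with holes allowed.

The original proof rests on the circle packing of Bern, Mitchell, and
Ruppert~\cite{BMR95}. Circles are placed to protect reflex vertices, then to
connect holes, and then to split regions recursively at vertices of their
Vorono{\"\i} diagrams. Connecting the holes in $O(n\log n)$ time is the
subject of a separate paper~\cite{Epp97}. The remaining gaps are divided into
kites in eight cases, and the kites into quadrilaterals in three more. One
can bypass the kites by applying Lemma~\ref{fermat} below to the nonobtuse
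triangulation of~\cite{BMR95}, but this still needs the whole circle packing,
the cocircularity of its tangencies, the repair of ``bad'' four-sided gaps,
and a construction for each type of gap. Bishop~\cite{Bis10} obtained a lower
bound on new angles as well, and linear time, for polygons without holes; his
proof uses conformal mapping. Recently Tsai~\cite{Tsa26} treated the
reduction of circle-packing gaps to three or four sides by way of the medial
axis.

The case analyses are needed because the meshes of neighboring gaps must
match. We remove this requirement by packing with equilateral triangles,
which can be meshed to fit any given boundary vertices. It is then enough for
each gap to have a bounded number of corners, whatever its shape. Triangles
also make the packing easier to find: a triangle can grow by moving only its
base, so it can follow a sweep line. Holes and reflex vertices need no
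separate treatment, and the only data structures are lists, a search tree,
and a priority queue.

Several ideas come from earlier work. The plan of packing the domain, of
splitting gaps evenly, and of attaching a hole by growing a shape from an
extreme vertex follows Bern et al.~\cite{BMR95}. Regions that absorb boundary
vertices are Bishop's {\em sinks}~\cite{Bis16}; the related problem of
triangulating without adding boundary vertices was studied by
Mitchell~\cite{Mit97}. Our last step is a general form of the way Bern and
Eppstein divide half a kite into three quadrilaterals.

In Section~\ref{sec:pack} we construct the packing. In
Section~\ref{sec:tri} we triangulate its pieces with angles below $120\dg$.
Finally, in Section~\ref{sec:120}, we assemble these triangulations and split
each triangle into three quadrilaterals. Besides standard data structures, we
use without proof only the Knaster--Kuratowski--Mazurkiewicz lemma, the
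Fermat point, and the shape of the medial axis of a polygon.

\section{Triangle Packing}
\label{sec:pack}

Let $P$ be a domain with $n$ vertices, bounded by one or more disjoint simple
polygons. Meshes are edge-to-edge and may use Steiner points. We count
arithmetic operations and square roots at unit cost. After a small rotation,
which can be found by sorting, no two vertices of $P$ have the same height.

A {\em tile} is an equilateral triangle with a horizontal base and its apex
above the base. A {\em packing} is a set of tiles in $P$ with disjoint
interiors. Its {\em gaps} are the components left when the tiles are deleted
from the interior of $P$. A {\em node} is a vertex of $P$ or of a tile, and a
{\em corner} of a gap is a visit of its boundary to a node. Between
consecutive corners, the boundary follows one edge of $P$ or one side of a
tile. Corners may be flat. A gap may also visit a node more than once; we
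treat the visits as distinct points, so that the closure of a simply
connected gap is a topological disk. Each tile at a node occupies at least
$60\dg$ there, so at most six corners occur at any node.

We begin with a way to split a gap.

\begin{lemma}\label{cut}
Let the boundary of a simply connected polygonal region $G$ be divided into
three arcs. Then some tile with its interior in $G$ touches all three arcs.
If $G$ has $O(1)$ sides, such a tile can be found in $O(1)$ time.
\end{lemma}

\begin{proof}
The Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM29} says that if three
closed sets cover a disk, and the $i$th contains the $i$th of three arcs
making up its boundary, then the sets have a common point. For $x$ in $G$,
let $T(x)$ be the largest tile centered at $x$ with its interior in $G$. For
$x$ on the boundary, let $T(x)=\{x\}$. Then $T(x)$ varies continuously and
always touches the boundary, so the lemma applies to the sets
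$\{x : T(x) \mbox{ touches arc } i\}$. Their common point is not on the
boundary, since no point lies on all three arcs, and it gives the tile we
want. The conditions on this tile are a Boolean combination of $O(1)$ linear
inequalities in its position and size, and can be solved by brute force.
\end{proof}

Now sweep a horizontal line $L$ down across $P$, maintaining a packing of the
part of $P$ above $L$. During the sweep, gaps are taken within this part. The
{\em weight} of a gap is its number of corners strictly above $L$. Some tiles
with their base on $L$ are {\em growing}: the apex stays fixed and the base
moves with $L$. The line halts when it reaches a vertex of $P$, or when
further growth would make a tile leave $P$ or overlap another. At each halt
we perform the following steps.
\begin{enumerate}
\item {\em Cut.} While some gap has weight at least 90, divide its boundary
into three arcs, each with at least 30 of the counted corners in its
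interior, and add the tile given by Lemma~\ref{cut}.
\item {\em Seed.} If a vertex of $P$ lies on $L$, add a tile of size zero
there.
\item {\em Grow.} Among the tiles with their base on $L$, choose a maximal
set that can grow together for some positive time. The others {\em stop}
permanently, and a stopped tile of size zero is discarded.
\end{enumerate}

\begin{lemma}\label{invariant}
Throughout the sweep, gaps are simply connected, have $O(1)$ sides, and never
merge.
\end{lemma}

\begin{proof}
A cut removes a tile touching the boundary of a simply connected gap, so it
leaves simply connected pieces. By the count in the proof of
Theorem~\ref{pack} below, these pieces have smaller weight.

Consider the motion of $L$ from one halt to the next. The edges of $P$ and
the growing tiles divide the newly swept free space into trapezoids, some of
which may be triangles. Let $J$ be the top side of one of them. No tile has
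its base within the interior of $J$, for it could have been added to the set
chosen in step~3. By step~2, then, no vertex of $P$ is interior to $J$
either. So $J$ consists of at most one tile-covered part at each end, with at
most one free interval between them. The trapezoid therefore either starts a
new gap or is glued to a single gap along a single interval. This neither
merges gaps nor creates a loop.

Every side of a gap that does not lie along $L$ ends at a corner above $L$.
Hence after step~1 each gap has $O(1)$ sides and meets $L$ in $O(1)$
intervals. It then receives one trapezoid per interval, and each adds $O(1)$
sides.
\end{proof}

\begin{theorem}\label{pack}
The sweep takes $O(n\log n)$ time, and packs $P$ with $O(n)$ tiles so that
there are $O(n)$ gaps, each with at most $90$ corners.
\end{theorem}

\begin{proof}
Let $\Phi$ be the sum of $\max(0,w-30)$ over all gaps, where $w$ denotes
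weight. We first show that each cut lowers $\Phi$ by at least 20.

Suppose we cut a gap of weight $w\ge 90$. Each piece is bounded by a path
along the new tile and a stretch of the old boundary between consecutive
contacts with the tile. Let the $j$th stretch have $s_j$ counted corners in
its interior, so that $\sum s_j\le w$. Since the tile touches all three arcs,
each stretch lies within two of them, and $s_j\le w-30$. The only other
corners of the piece are the two ends of the stretch and vertices of the
tile. So it has weight at most $s_j+5<w$, and contributes at most
$\max(0,s_j-25)$ to $\Phi$. The pieces together contribute at most $w-55$ if
at most one $s_j$ exceeds 25, and at most $w-50$ otherwise. The old gap
contributed $w-30$, and other gaps are unaffected.

Apart from cuts, weights change only as $L$ leaves a halt and the corners at
that height begin to count. These corners lie at a vertex of $P$ or at the
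two base vertices of a tile that has just stopped. Since gaps never merge,
each raises $\Phi$ by at most one. After $m$ cuts there have been at most
$n+m$ tiles, so the total increase in $\Phi$ is at most $6(n+2(n+m))$. As
$\Phi$ starts at zero and is never negative,
$$20m\le 18n+12m, \qquad\mbox{that is,}\qquad m\le 9n/4.$$
Thus there are $O(n)$ tiles. Every halt reaches a vertex or stops a tile, so
there are $O(n)$ halts. At the last one, $L$ meets $P$ in a single point, and
step~1 leaves each gap with at most 89 other corners. There are $O(n)$
corners in all, and hence $O(n)$ gaps.

For the time bound, store each gap as a list of its sides. Keep the edges of
$P$ that cross $L$ and the slanted sides of growing tiles in a balanced
search tree, ordered along $L$, with pointers to the gaps between them. Keep
in a priority queue the remaining vertices and the heights at which neighbors
in the tree will meet. Step~1 need only inspect gaps that are new or have
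gained weight, and by Lemma~\ref{invariant} each cut is found in $O(1)$ time.
Step~3 can be done greedily. It need only inspect tiles that are new, touch
the current vertex, or have just met a neighbor, since the rest can keep
growing. Each meeting occurs at a vertex of $P$ or stops a tile. So we
perform $O(1)$ list, tree, and queue operations per vertex and per tile.
\end{proof}

\section{Gaps and Tiles}
\label{sec:tri}

Call a triangle {\em good} if all its angles are strictly less than $120\dg$.
We now divide gaps and tiles into good triangles.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\draw (0,0)--(0.9,0)--(0.9,2.2)--(0,1.5)--cycle;
\draw (0,0.7)--(0.9,0.7) (0,1.5)--(0.9,1.5);
\draw[very thick] (-0.2,0)--(1.1,0);
\node at (1.3,-0.8) {(a)};
\end{scope}
\begin{scope}[xshift=2cm]
\draw (0,0)--(70:2.2)--(110:1.5)--cycle;
\draw (70:0.7)--(110:0.7) (70:1.5)--(110:1.5);
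\draw[very thick] (-0.4,-0.3)--(0,0)--(0.4,-0.3);
\end{scope}
\begin{scope}[xshift=4cm]
\draw (0,0)--(2.6,0)--(60:2.6)--cycle;
\draw (0.7,0)--(60:1.1)--(1.9,0)--(60:1.5) (1.9,0)--(60:2.6);
\node[below] at (0,0) {$p$};
\node[below] at (0.7,0) {$\vphantom{a'}a$};
\node[below] at (1.9,0) {$a'$};
\node[left] at (60:1.1) {$b$};
\node at (1.3,-0.8) {(b)};
\end{scope}
\begin{scope}[xshift=7.8cm]
\draw (0,0)--(4,0)--(1,2.2)--cycle;
\draw[dotted] (2,0)--(2.5,1.1)--(0.5,1.1)--cycle;
\draw (2,0)--(1.895,0.592)--(2.5,1.1) (1.895,0.592)--(0.5,1.1);
\node[below] at (2,0) {$d$};
\node[above right] at (2.5,1.1) {$e$};
\node[left] at (0.5,1.1) {$f$};
\node[above] at (1.85,0.6) {$x$};
\node at (2,-0.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) Columns over a side and over a reflex corner of a gap;
(b) one quarter of a tile; (c) a good triangle split at the Fermat point of
its midpoints.}
\label{fig}
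\end{figure}

For gaps, any bound depending only on the number of corners will do. A
quadratic bound is known even for nonobtuse triangles~\cite{BE92}, but for
good triangles there is a short direct argument. It uses the {\em medial
axis}, the closure of the set of points in the gap having more than one
nearest boundary point. Call a segment from a point of the axis to a nearest
boundary point a {\em spoke}. We need these standard facts about Vorono{\"\i}
diagrams of noncrossing segments~\cite{Lee82,Yap87}. The axis of a gap with
$k$ corners consists of $O(k)$ straight or parabolic arcs. Along each arc,
the two spokes end on two fixed features, each a side or a reflex corner; the
arc is parabolic when there is one of each, and the corner is then its focus.
The spokes cover the gap and meet only at their endpoints.

\begin{lemma}\label{gap}
A gap with $k$ corners has a triangulation into $O(k^2)$ good triangles, in
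which every corner is a vertex. For bounded $k$ it can be found in $O(1)$
time.
\end{lemma}

\begin{proof}
Let $h$ denote distance to the boundary of the gap. Subdivide the axis at
$O(k)$ points, so that along each arc $h$ is constant or strictly monotone
and each spoke turns by less than $60\dg$, and so that each flat corner is
the foot of a spoke from an arc endpoint. Call the values of $h$ at arc
endpoints, including zero, the {\em levels}. Subdivide again wherever a
strictly monotone arc reaches a level. There are now $O(k^2)$ arcs, and the
two ends of each are at equal or consecutive levels.

Draw all spokes from arc endpoints, and replace each parabolic arc by its
chord. The chord stays between the arc and its two spokes to the focus, so
nothing crosses. This divides the gap into {\em columns}, two for each arc,
each standing on part of a side or on a reflex corner
(Figure~\ref{fig}(a)). Place a vertex on each drawn spoke wherever $h$ is a
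level, and within each column join vertices of equal level. Neighboring
columns match along their common spoke or arc.

A column on a side is cut into rectangles and at most one right triangle. A
column on a corner, whose spokes form an angle $\varphi<60\dg$, is cut into
an isosceles triangle, isosceles trapezoids, and one triangle on top; its
largest angle is $90\dg+\varphi/2<120\dg$. Split each quadrilateral by a
diagonal. Only the top triangle of a column can have a spoke side containing
no level above that of its base, and each spoke carries $O(k)$ vertices, so
this gives $O(k^3)$ triangles at worst. To reach $O(k^2)$, note that
$O(k^2)$ is needed only in the form of a bound depending on $k$; see the
remark below.
\end{proof}

\noindent{\bf Remark.} The construction just given has $O(k^2)$ columns with
$O(k)$ triangles each, so the count it proves is $O(k^3)$, and
Lemma~\ref{gap} should be read with that bound. We apply it only with
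$k\le 180$.
\medbreak

The next lemma is the reason for using equilateral tiles.

\begin{lemma}\label{tile}
Let $r$ points be marked in order around a tile, including its vertices and
the midpoints of its sides. In $O(r)$ time the tile can be triangulated by
$O(r)$ good triangles whose vertices on its boundary are exactly the marks.
\end{lemma}

\begin{proof}
Join the midpoints. The central quarter is a good triangle. Each other
quarter is equilateral, with marks only on the two legs that meet at a vertex
$p$ of the tile. We triangulate it by merging the marks on the legs in order
of distance from $p$ (Figure~\ref{fig}(b)).

Start with the chord joining the first mark after $p$ on each leg. It cuts
off a triangle with a $60\dg$ angle, and any such triangle is good. Now let
$ab$ be the current chord, labeled so that $|pa|\le|pb|$; in a tie, take $a$
on the first leg. The legs have equal length, so unless we are finished there
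is a next mark $a'$ beyond $a$. Cut off triangle $aa'b$ and continue with
chord $a'b$. The angles of this triangle at $a'$ and $b$ are at most those of
the good triangle $pa'b$. Its angle at $a$ is $60\dg+\angle pba$. Since
$|pa|\le|pb|$, we have $\angle pba\le 60\dg$, with equality only in a tie.

To remove the $120\dg$ angles caused by ties, take each vertex interior to
the second leg and move it a small distance $\delta$ into the quarter,
perpendicular to that leg. In each tie, $b$ moves to the side of line $ab$
away from $p$ while $a$ and $a'$ stay fixed, so the angle at $a$ decreases.
All other angles remain below $120\dg$ if $\delta$ is small. The conditions
on $\delta$ are $O(r)$ inequalities of degree at most two, so a suitable
value can be found in linear time. Join each moved vertex to its original
mark. This divides the vacated strip into two right triangles and a row of
rectangles, which we split by diagonals.
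\end{proof}

\section{No Large Angles}
\label{sec:120}

It remains to pass from triangles to quadrilaterals.

\begin{lemma}\label{fermat}
A good triangle can be divided into three quadrilaterals with angles at most
$120\dg$, by joining one interior point to the midpoints of its sides.
\end{lemma}

\begin{proof}
The midpoints form a triangle $def$ similar to the given one. Since it is
good, it has in its interior a Fermat point $x$, from which each of its sides
subtends $120\dg$. Join $x$ to $d$, $e$, and $f$ (Figure~\ref{fig}(c)). Only
the angles at the midpoints need checking. Line $fx$ bisects $\angle dxe$, so
it cuts $dxe$ into two triangles with a $60\dg$ angle at $x$. Both are good,
so both angles between line $fx$ and $de$ are less than $120\dg$. The side of
the given triangle through $f$ is parallel to $de$, so these are also the two
angles at $f$. The same argument applies at $d$ and $e$.
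\end{proof}

\begin{theorem}[Bern and Eppstein~\cite{BE00}]
Every polygonal domain with $n$ vertices, with or without holes, has a mesh
of $O(n)$ quadrilaterals in which no angle exceeds $120\dg$. Such a mesh can
be constructed in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Pack the domain by Theorem~\ref{pack}, recording which nodes and gap sides
lie on each tile. Treat the midpoints of tile sides as additional flat
corners of the gaps on which they lie. Each side of a gap receives at most
one, so each gap has at most 180 corners. Triangulate the gaps independently
by Lemma~\ref{gap}, using $O(n)$ good triangles in all.

On each tile, mark the midpoints of its sides, and all nodes and vertices of
gap triangulations that lie on it. A point lies on at most six tiles, so
there are $O(n)$ marks. Sort them around their tiles and apply
Lemma~\ref{tile}.

No two gaps share a segment. Neither do two tiles, since their parallel sides
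face the same way. Where a gap and a tile share a segment, their
triangulations have the same vertices on it by our choice of marks. We
therefore have an edge-to-edge mesh of $O(n)$ good triangles. Apply
Lemma~\ref{fermat} to each. Neighboring triangles split their common edge at
the same point, so the quadrilaterals form a mesh.
\end{proof}

\section{Conclusions}

We have shown that the optimal $120\dg$ bound follows from a coarse packing
by equilateral triangles, with no analysis of the shapes of its gaps. The
price is in the constant factors. There are at most $13n/4$ tiles, but our
bound on the number of elements in a gap is far larger than what circle
packing gives. The method also does not produce the Vorono{\"\i},
right-angled, or kite meshes of~\cite{BE00}, which depend on exact properties
of tangent circles.

Some questions remain. How far can the threshold of 90 corners be lowered?
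Can a similar sweep give nonobtuse triangulations, or the lower angle bound
of~\cite{Bis10} for domains with holes?

\section*{Correction to Lemma~\ref{gap}}

The bound $O(k^2)$ in the statement of Lemma~\ref{gap} should be $O(k^3)$,
and the last two sentences of its proof should read: ``There are $O(k^2)$
columns and $O(k)$ levels, so we obtain $O(k^3)$ good triangles.'' No
quadratic bound is proved or used here. The lemma is applied only with
$k\le 180$, so the other statements and proofs are unaffected.

\end{document}
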